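\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\F}{{\mathbb{F}}}
\renewcommand{\S}{{\mathbb{S}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\tp}{{\tilde p}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\tc}{{\tilde c}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cof}{\operatorname{cof}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Higher clutching classes of Morin singularities and James numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and motivation}

An isolated singular point of a smooth map is surrounded by strata of simpler singularities. If we try to remove these strata one after the other by cobordisms of the link, we meet three questions:

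\begin{enumerate}[a)]
\item Where does the process stop, and what is the obstruction?
\item How many copies of the link must be taken so that a prescribed number $m$ of strata can be removed?
\item Which obstructions are met by these multiples of the link?
\end{enumerate}

Sz\H ucs and Terpai \cite{SzT}, continuing \cite{NSzT}, considered prim maps of codimension $1$. They identified the obstructions, called clutching classes, with differentials of Mosher's spectral sequence \cite{Mosher}. This answers $a)$: the first obstruction lies in the image of the $J$-homomorphism and is determined by an $e$-invariant. The argument needs a cell to split off, and it does not reach the later obstructions.

Here we answer $b)$ and $c)$ for all $m$ above an absolute constant. The number of copies is given by an explicit formula, and all the clutching classes come from the image of $J$ and Adams's $\mu$-family. Both results are integral. In particular they include the primes $2$ and $3$, where the main difficulty lies.

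Question $b)$ is equivalent to an older problem, the computation of the stable James numbers of complex Stiefel manifolds \cite{James}. Atiyah--Todd \cite{AT} and Adams--Walker \cite{AW} determined when these numbers equal $1$, and Sigrist--Suter \cite{SS} did so in the quaternionic case. Lower bounds from $K$-theory and computations for small $m$ were given by Lundell \cite{Lundell}, \=Oshima \cite{Oshima} and Walker \cite{Walker}. Crabb and Knapp \cite{CK1}, \cite{CK2} studied whether the $K$-theory bounds are sharp and proved this in certain ranges of the parameters. We show that the bound from real $K$-theory is always sharp for large $m$, in both the complex and the quaternionic case.

The plan of showing that an obstruction has high Adams filtration, and is therefore seen by $K$-theory, goes back to Crabb and Knapp. At the prime $2$ we prove that the obstruction has filtration at least about $3/16$ of its dimension, whatever the multiple of the Hopf bundle. We then prove that anything above $1/6$ of the dimension is enough.

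The constant comes from the nilpotence theorem and we do not compute it. Thus finitely many values of $m$ remain undecided.

\section{Spectral sequences and codegrees}\label{section:SS}

\subsection{The singularity spectral sequence}

A \emph{prim} map is a generic map of an oriented $n$-manifold to $\R^{n+1}$ given as the projection of an immersion into $\R^{n+2}$. It is a \emph{prim $\Sigma^{1_r}$-map} if it has only the Morin singularities $\Sigma^{1_i}$ with $i\le r$. By \cite[Theorem 2, Lemma 3]{SzT} the cobordism group of these maps is $\pi^{\bf s}_{n+2}(\C P^{r+1})$. The spectral sequence of the singularity strata is the stable homotopy spectral sequence of the skeleta of $\C P^\infty$.

We denote its differentials by $\partial^m$. The generator $\iota$ of $E^1_{r+1,r+1}\cong\Z$ corresponds to the germ $(\R^{2r},0)\to(\R^{2r+1},0)$ with an isolated $\Sigma^{1_r}$-point. The class $d\iota$ survives $\partial^1,\dots,\partial^{m-1}$ exactly if the top $m-1$ strata can be removed from $d$ copies of the link. The next stratum is then a framed $(2m-1)$-manifold representing $\partial^m(d\iota)$.

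\subsection{Codegrees}

Let $L$ be the complex Hopf bundle and $N\in\Z$. Denote by $T_m$ the Thom spectrum of $N(L-\C)$ over $\C P^m$. It has cells in dimensions $0,2,\dots,2m$. The analogous spectrum $T^\HH_m$ over $\HH P^m$ has cells in dimensions $0,4,\dots,4m$. The \emph{degree} of a stable map from either of them to $\S^0$ is its degree on the bottom cell.

\medskip
{\bf Definition:} The \emph{codegree} $D(N,m)$ is the least positive degree of a map $T_m\to\S^0$, and $D_\HH(N,m)$ is defined in the same way for $T_m^\HH$. If $D(N,m-1)$ divides $d$, let $\mathcal O(N,m,d)\subset\pi^{\bf s}_{2m-1}$ be the set of compositions of the attaching map $\S^{2m-1}\to T_{m-1}$ with the maps $T_{m-1}\to\S^0$ of degree $d$.

\medskip
For $N=-r-2$ and $m\le r$ the spectrum $T_m$ is $S$-dual to $\C P^{r+1}/\C P^{r-m}$. Hence $d\iota$ survives $\partial^1,\dots,\partial^m$ exactly if $D(N,m)$ divides $d$, and $\partial^m(d\iota)$ is the coset $\pm\mathcal O(N,m,d)$.

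Define rational numbers $c_i$ and $c_i'$, depending on $N$, by
$$
\left(\frac{\log(1+x)}{x}\right)^N=\sum_{i\ge0}c_ix^i,\qquad
\left(\frac{2\operatorname{arsinh}(\sqrt x/2)}{\sqrt x}\right)^{2N}=\sum_{i\ge0}c_i'x^i .
$$
Let $\mathcal J_n\subset\pi^{\bf s}_n$ be the image of the $J$-homomorphism, enlarged by Adams's element $\mu_n$ if $n\equiv1 \bmod 8$. We take $\mu_{8k+1}$ to be the usual element of Adams filtration $4k+1$.

\begin{thm}\label{thm:codegree}
There is a number $m_0$ such that the following holds for all $m\ge m_0$ and all $N\in\Z$.
\begin{enumerate}[a)]
\item $D(N,m)$ divides an integer $d$ if and only if
\begin{itemize}
\item $dc_1,\dots,dc_m$ are integers,
\item $dc_{m+1}$ has odd denominator if $N$ is odd and $m\equiv2\bmod4$, and
\item $4dc_{m+1}$ has odd denominator if $N$ is even and $m\equiv1\bmod4$.
\end{itemize}
\item $D_\HH(N,m)$ divides $d$ if and only if $dc'_i$ is an integer for all $i\le m$ and an even integer for all odd $i\le m$.
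\end{enumerate}
\end{thm}

\begin{thm}\label{thm:imJ}
The number $m_0$ can be chosen so that for all $m\ge m_0$, all $N$ and all multiples $d$ of $D(N,m-1)$, the coset $\mathcal O(N,m,d)$ contains an element of $\mathcal J_{2m-1}$.
\end{thm}

{\bf Remark:} The case $d=1$ is the one treated in \cite{Mosher} and \cite{SzT}. The two theorems are proved in Section \ref{section:exact}.

\section{Stable homotopy theory tools}\label{section:tools}

From now on all spectra are localized at a prime $p$. We write $\ord$ for the $p$-adic valuation and put $q=2p-2$, $w=2p^2-2$ and $H=H\F_p$. Let $\ell$ be the connective Adams summand, with $\ell=ku$ if $p=2$. It is a commutative ring spectrum with $\pi_*\ell=\Z_{(p)}[v_1]$. A constant is \emph{absolute} if it does not depend even on $p$.

\subsection{The spectra $J$ and $j$}

Let $\psi$ be the Adams operation $\psi^3$ if $p=2$, and $\psi^g$ with $g$ a primitive root modulo $p^2$ otherwise. Let $J$ be the fibre of $\psi-1:KO\to KO$. Put $(A,A')=(ko,\Sigma^4ksp)$ if $p=2$ and $(A,A')=(\ell,\Sigma^q\ell)$ otherwise. Then $\psi-1$ lifts to $\theta:A\to A'$. Let $j$ be the fibre of $\theta$, and let $c$ be the fibre of the unit $\S^0\to j$. We use these classical facts \cite{AdamsJ}, \cite{Bousfield}, \cite{Ravenel}:
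\begin{itemize}
\item $j\to J$ is an isomorphism on $\pi_n$ for $n\ge2$, and for $n\ge0$ if $p$ is odd.
\item $\mathcal J_n$ maps onto $\pi_nJ$, after localization, for odd $n\ge9$.
\item $c$ is $K$-acyclic. It is $(pq-3)$-connected if $p$ is odd.
\end{itemize}

\subsection{Synthetic spectra}

We keep track of Adams filtrations by using the $H$-synthetic spectra of Pstr\k{a}gowski \cite{P}; see also \cite[Section 9]{BHS}. They form a stable symmetric monoidal category with unit $\one$. We index the shifts $\Sigma^{n,s}$ and the homotopy groups $\pi_{n,s}$ by the \emph{stem} $n$ and the \emph{filtration} $s$, so the ordinary suspension is $\Sigma=\Sigma^{1,-1}$. There are a functor $\nu$ from spectra and an element $\tau\in\pi_{0,-1}\one$ with the following properties.

\begin{itemize}
\item $\nu$ is symmetric monoidal and $\nu\S^n=\Sigma^{n,0}\one$. It preserves filtered colimits, and those cofibre sequences that are short exact in mod $p$ homology. Inverting $\tau$ in $\nu X$ gives back $X$.
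\item $\pi_{n,s}\nu X=\pi_nX$ for $s\le0$, and $\pi_{n,s}(\nu X/\tau)$ is the Adams $E_2$-term of $X$. A class of $E_2$ survives to $E_{\sigma+1}$ exactly if it lifts to $\nu X/\tau^\sigma$.
\item A map from a finite spectrum to $\S^0$ has Adams filtration at least $s$ exactly if its image under $\nu$ is divisible by $\tau^s$.
\end{itemize}

We write $[E',E]_s=[\Sigma^{0,s}E',E]$. An object is \emph{built from} certain objects if it is obtained from them by colimits and extensions. For example, if $X$ is $(k-1)$-connected and of finite type, then $\nu X$ is built from the spheres $\Sigma^{n,0}\one$ with $n\ge k$. Note that $\tau^\sigma$ is null on $\one/\tau^\sigma$, because this object has no homotopy in filtration $\le-\sigma$.

The unit has no homotopy in negative stems, and $\pi_{0,*}\one=\Z_{(p)}[\tau,\tp]/(\tau\tp-p)$ with $\tp\in\pi_{0,1}$. The vanishing line of Adams and Liulevicius \cite[Theorem 3.4.5]{Ravenel} gives $\pi_{n,s}\one=0$ for $0<n<qs-2$, except that the bound is $qs-3$ if $p=2$ and $s\equiv3\bmod4$. Hence $\one[1/\tp]$ has homotopy only in stem $0$, and it is equivalent to $\nu H\Z_{(p)}[1/\tp]$.

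Let $Q$ be the cofibre of $\one\to\one[1/\tp]$. Inverting $\tau$ turns $Q$ into the Moore spectrum of $\Z/p^\infty$. For $n,i\ge0$ the vanishing line gives
\begin{equation}\label{eq:vanish}
\pi_{2i,n}Q=0\quad\text{if } i<(p-1)n,\quad\text{or if } i<(p-1)(n+1)\text{ and $p$ or $n$ is odd.}
\end{equation}

\subsection{The rational Thom class}

Let $X$ be a connected complex of finite type with even cells, and let $\xi$ be a virtual complex bundle of rank $0$ over it. Since $\one[1/\tp]$ lives in stem $0$, there is a unique class $f_\xi\in[\nu X^\xi,\one[1/\tp]]_0$ that restricts to $1$ on the bottom cell. Let $\bar f_\xi\in[\nu X^\xi,Q]_0$ be its image.

After inverting $\tau$ these classes become the rational Thom class $f$ and its reduction $\bar f\in\pi^0(X^\xi;\Z/p^\infty)$. A map $X^\xi\to\S^0$ of degree $p^e$ exists if and only if $p^e\bar f=0$.

\medskip
{\bf Definition:} We say that $\tp^e\bar f_\xi$ has \emph{level at least $n$} if $n\le e$ or if it is divisible by $\tau^{n-e}$. A class of $\pi^0(X^\xi;\Z/p^\infty)$ has \emph{filtration at least $n$} if it comes from $[\nu X^\xi,Q]_n$. Thus if $\tp^e\bar f_\xi$ has level at least $n$, then $p^e\bar f$ has filtration at least $n$.

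\medskip
Below we use the products $[\nu X^\xi,E]_s\otimes[\nu X^{\xi'},E']_{s'}\to[\nu X^{\xi+\xi'},E\otimes E']_{s+s'}$ given by the diagonal of $X$.

\section{The Adams filtration of the obstruction}\label{section:filtration}

The aim of this section is the following estimate. Its main feature is that it does not depend on $N$.

\begin{prop}\label{prop:filtration}
Let $a=\lfloor m/(p-1)\rfloor\ge1$, and suppose that $p^ec_i\in\Z_{(p)}$ for $0\le i\le m$. Then $p^e\bar f\in\pi^0(T_{m+1};\Z/p^\infty)$ has filtration at least $\frac38a-\log_2a-4$.

The same bound holds on $T^\HH_m$, with $a=\lfloor(2m+1)/(p-1)\rfloor$, if $p^ec'_i\in\Z_{(p)}$ for $0\le i\le m$.
\end{prop}

We write $[k]=(p^k-1)/(p-1)$. Throughout the section $\lambda$ is the least integer with $p^\lambda>a$.

\subsection{The power map}

\begin{lemma}\label{lemma:power}
Let $N\ge1$, $\xi=N(L-\C)$ over $X=\C P^\infty$, and $e=kN+t$ with $k\ge1$ and $0\le t<N$. Put
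$$
n^*(N,e)=\begin{cases}N[k]+(t+1)p^k&\text{if $p$ is odd,}\\ N[k]+t&\text{if $p=2$.}\end{cases}
$$
Then $\tp^e\bar f_\xi$ has level at least $n^*(N,e)-1$. If $p=2$ and $N$ is even, the same is true of $\tp^{e-1}\bar f_\xi$.
\end{lemma}

\begin{proof}
The fibrewise $p$-th power map $L\to L^p$ defines a map $\phi:X^{L-L^p}\to\S^0$ of degree $p$. It is zero in mod $p$ homology, so $\nu\phi=\tau\tilde\phi$, and $\tilde\phi$ restricts to $\tp$ on the bottom cell. Let $\chi\in[\nu X^{-L},\one]_0$ be the Euler class, and let $P:X\to X$ classify $L^p$. Then
$$
P^*\chi=\tau\tilde\phi\chi,\qquad \tp^Nf_\xi=\tilde\phi^NP^*f_\xi .
$$
The first equation holds because the power map preserves the zero section. The second holds because it does so on the bottom cell.

Suppose that $\tp^{e'}\bar f_\xi=\tau^{n-e'}y$, and that $\pi_{2i,n}Q=0$ for all $i<h$. Then $y$ vanishes over $\C P^{h-1}$. The cofibre of $(\C P^{h-1})^\xi\to X^\xi$ is $X^{\xi+hL}$, so $y=\chi^hy'$ for some $y'$. Therefore
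$$
\tp^{e'+N}\bar f_\xi=\tilde\phi^NP^*(\tau^{n-e'}\chi^hy')=\tau^{n-e'+h}\,\tilde\phi^{N+h}\chi^hP^*y'.
$$
So raising the exponent by $N$ raises the level from $n$ to $n'=n+N+h$. By \eqref{eq:vanish} we get $n'+1=N+p(n+1)$ if $p$ or $n$ is odd, and $n'=N+2n$ is always available if $p=2$.

For odd $p$, start from $e'=n=t$ and apply this $k$ times. For $p=2$, start from $e'=n=0$, apply it $k$ times and multiply by $\tp^t$. If $p=2$ and $N$ is even, we may also start from $e'=n=N-1$. Then $n$ stays odd, and after $k-1$ steps we have $e'=kN-1$ and $n=N[k]-1$. Again multiply by $\tp^t$.
\end{proof}

\subsection{Periodicity}

The level does not change under a small $p$-adic perturbation of the bundle.

\begin{lemma}\label{lemma:period}
Let $\dim X\le qp^\lambda$ and $\sigma\ge1$, and let $\xi$, $\zeta$ be virtual complex bundles of rank $0$ over $X$. Put $\xi'=\xi+p^{\lambda+\sigma}\zeta$. If $\tp^e\bar f_\xi$ is divisible by $\tau^\sigma$, then so is $\tp^e\bar f_{\xi'}$.
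\end{lemma}

\begin{proof}
Consider the Adams spectral sequences of the duals of the Thom spectra of multiples of $\zeta$. The total Steenrod power multiplies the Thom class of $p^{\lambda+1}\zeta$ by a $p^{\lambda+1}$-th power, which equals $1$ for dimensional reasons. So this Thom class defines an element of $E_2^{0,0}$.

Suppose that the Thom class $U$ of a bundle $\zeta'$ survives to $E_r$. Then $d_r(U^p)$ is a sum of $p$ terms. They are equal, because permutations of the summands of $p\zeta'$ are isotopic to the identity through $U(p)$. Hence $d_r(U^p)=0$. By induction the Thom class of $p^{\lambda+\sigma}\zeta$ survives to $E_{\sigma+1}$, so it lifts to a class $U$ with values in $\one/\tau^\sigma$.

The object $\one[1/\tp]/\tau^\sigma$ has homotopy only in stem $0$. Therefore $Uf_\xi$ is a unit multiple of the reduction of $f_{\xi'}$ modulo $\tau^\sigma$. Since $\tau^\sigma U=0$, the reduction of $\tp^e\bar f_{\xi'}$ modulo $\tau^\sigma$ vanishes.
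\end{proof}

\subsection{Denominators}

Next we show that small denominators force $N$ to be $p$-adically close to a small non-negative integer.

\begin{lemma}\label{lemma:arith}
Suppose that $p^ec_i\in\Z_{(p)}$ for $0\le i\le(p-1)a$, and that $e<a/2$. Let $N_0$ be the least non-negative residue of $N$ modulo $p^\lambda$, and let $r=\ord(N-N_0)\ge\lambda$. Then $N_0\le e$ and $e+r>a/2$. If $N_0\ge1$, then $n^*(N_0,e)\ge\frac38(a-2\lambda-3)$.
\end{lemma}

\begin{proof}
Put $g(z)=\sum_{k\ge0}p^{[k]-k}z^{[k]}$ and $g^n=\sum_ib_i(n)z^i$. The Artin--Hasse exponential is an invertible substitution over $\Z_{(p)}$ that turns $\log(1+x)$ into
$$
\mathcal L(y)=\sum_{k\ge0}y^{p^k}/p^k=y\,g(y^{p-1}/p).
$$
Call a pair $(n,e')$ \emph{admissible} if $\ord b_i(n)\ge i-e'$ for all $i\le a$. The hypothesis says that $(N,e)$ is admissible. We need four facts.

\begin{enumerate}
\item $b_i(n)\equiv\binom ni\bmod p$. Indeed, $g\equiv1+z$.

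\item If $i\le a$ and $p^r\mid n-n'$, then $b_i(n)\equiv b_i(n')\bmod p^{r-\lambda+1}$. To see this, expand $g^{n-n'}$ in powers of $g-1$ and use $\ord\binom Mk\ge\ord M-\ord k$.

\item If $(n,e')$ is admissible and $n\ne0$, then $(n-1,e'+\ord n)$ is admissible. To see this, differentiate $p^{e'}\mathcal L^n$ and note that $\mathcal L'$ is a unit of $\Z_{(p)}[[y]]$.

\item If $0\le t\le n$ and $i=n[k]+tp^k$, then $b_i(n)\in p^{i-kn-t}\left(\binom nt+p^{p-1}\Z\right)$.
\end{enumerate}

To prove (4), consider a sequence $k_1,\dots,k_n$ with $\sum[k_\alpha]=i$. Its contribution to $b_i(n)$ is $p^{i-\sum k_\alpha}$. The exponent exceeds $i-kn-t$ by $\sum\Delta(k_\alpha)$, where $\Delta(h)=k-h+([h]-[k])/p^k$. This convex function vanishes at $h=k$ and $h=k+1$. It is at least $p-1$ for $h>k+1$ and at least $1-1/p$ for $h<k$. Since $\sum p^{k_\alpha}$ is divisible by $p^k$, the number of $k_\alpha$ below $k$ is either $0$ or at least $p$. So the excess is at least $p-1$, except for the $\binom nt$ sequences with all entries in $\{k,k+1\}$.

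By (1) and Lucas's theorem, $\binom{N_0}i\equiv0\bmod p$ for $e<i\le a$. This excludes $e<N_0\le a$. It also excludes $N_0>a$: take for $i$ the leading term of the $p$-adic expansion of $a$, which exceeds $a/2$. Thus $N_0\le e$.

For $0\le h<N_0$ we have $\ord(N-h)=\ord(N_0-h)$. If $r$ is finite, (3) shows that $(N-N_0-1,\,e+r+\ord N_0!)$ is admissible. But $b_a(N-N_0-1)\equiv\pm1\bmod p$ by (1). Hence
\begin{equation}\label{eq:r}
a\le e+r+N_0/(p-1),
\end{equation}
which is trivial if $r=\infty$. In particular $e+r>a/2$.

Now let $1\le N_1\le N_0$ and $e_1=e+\ord(N_0!/N_1!)$. By (3) the pair $(N-N_0+N_1,e_1)$ is admissible. Suppose that $i$ satisfies $\ord b_i(N_1)<i-e_1$. By (2), either $i>a$ or $r<\lambda+\ord b_i(N_1)$. Together with \eqref{eq:r} this gives
\begin{equation}\label{eq:alt}
a<i\qquad\text{or}\qquad a\le e+\lambda+\ord b_i(N_1)+N_0/(p-1).
\end{equation}
Write $e=kN_0+t$ with $0\le t<N_0$, and $n^*=n^*(N_0,e)$. We choose $N_1$ and $i$ in three cases.

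{\it $p$ odd.} Let $p^h\le N_0<p^{h+1}$ and $B=\max(1,p^{h-1})$. Put $t'=\min(N_0,B\lceil(t+2)/B\rceil)$. Either $t'=N_0$, or $t'\ge t+2$ and $\ord\binom{N_0}{t'}\le1$ by Kummer's theorem. Take $N_1=N_0$ and $i=N_0[k]+t'p^k$. Then $\ord b_i(N_0)<i-e$ by (4). Also $i\le n^*+Bp^k\le2n^*$ and $N_0\le n^*$. So \eqref{eq:alt} gives $a\le\frac52n^*+\lambda$.

{\it $p=2$ and $k\ge2$.} Take $N_1=N_0$ and $i=N_0[k+1]$. Then $\ord b_i(N_0)=i-(k+1)N_0<i-e$. So \eqref{eq:alt} gives $a\le N_0[k+1]+t+\lambda\le\frac73n^*+\lambda$.

{\it $p=2$ and $k=1$.} Here $n^*=e<2N_0$. Take $N_1=\min(N_0,\lfloor(e+N_0+\lambda)/3\rfloor+1)$. If $N_1<N_0$, then $e_1\le e+N_0-N_1+\lambda<2N_1$. If $N_1=N_0$, then $e_1=e<2N_1$ too. For $i=3N_1$ we have $\ord b_i(N_1)=N_1<i-e_1$. Since $N_1\le(2e+\lambda)/3+1$, \eqref{eq:alt} gives $a\le\frac83n^*+2\lambda+3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:filtration}]
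The level of $\tp^e\bar f_\xi$ is at least $e$, so we may assume that $e<a/2$. Take $N_0$ and $r$ from Lemma \ref{lemma:arith}. For the bundle $N_0(L-\C)$ the level is at least $n^*(N_0,e)-1$ by Lemma \ref{lemma:power}, or infinite if $N_0=0$. Lemma \ref{lemma:period} applies to $\C P^{m+1}$, whose dimension is at most $q(a+1)\le qp^\lambda$. It transfers divisibility by $\tau^\sigma$ from $N_0$ to $N$ for every $\sigma\le r-\lambda$. So the level for $N$ is at least
$$
\min\{n^*(N_0,e)-1,\ e+r-\lambda\}\ge\tfrac38a-\lambda-3,
$$
and $\lambda\le\log_2a+1$.

In the quaternionic case consider the $\S^2$-bundle $\C P^{2m+1}\to\HH P^m$. The quaternionic Hopf bundle pulls back to $2L$, as a real bundle. The hypothesis says that $p^ef$ is integral in $K$-theory (see Lemma \ref{lemma:KO}). So the complex hypothesis holds for the parameters $2N$ and $2m+1$. The Becker--Gottlieb transfer \cite{BG} maps $T^\HH_m$ to the corresponding complex Thom spectrum. It has degree $2$ on the bottom cell, so it pulls $\bar f$ back to $2\bar f$. This settles odd $p$.

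If $p=2$ and $e\ge1$, we need the bound for $\tp^{e-1}\bar f_\xi$ in the complex case. The argument above gives it, because $N_0$ is now even and we can use the last statement of Lemma \ref{lemma:power}. If $p=2$ and $e=0$, then $N_0=0$ and $\ord N=r-1>a/2-1$. We apply Lemma \ref{lemma:period} directly to $\HH P^m$, with $\xi=0$.
\end{proof}

\section{Image of $J$}\label{section:J}

\begin{thm}\label{thm:detect}
For every $\varepsilon>0$ there is a number $a_0$ such that the following holds for all primes $p$ and all integers $a\ge a_0$ and $s\ge\left(\frac1{p+1}+\varepsilon\right)a$. Let $Y$ be a finite spectrum whose cells have dimensions between $qs$ and $qa$. If $y:Y\to\S^0$ has Adams filtration at least $s$ and its composition with $\S^0\to J$ is null, then $y$ is null.
\end{thm}

{\bf Remark:} When $Y$ is a sphere, statements of this kind with steeper lines are due to Davis--Mahowald \cite{DM}, Gonz\'alez \cite{Gonzalez} and Burklund \cite[Appendix B]{BHS}. At $p=2$ the published slopes are $3/10$ and $1/4$, while Proposition \ref{prop:filtration} requires a slope below $3/16$. We also need complexes with many cells. The idea of passing from an $\ell$-resolution to a $BP$-resolution and then using the nilpotence theorem is Burklund's.

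\medskip
Let $\tilde\jmath$ be the fibre of $\nu\theta$. Denote the fibres of the units $\one\to\tilde\jmath$, $\one\to\nu\ell$ and $\one\to\nu BP$ by $\tc$, $\bar\ell$ and $\overline{BP}$. The last two are built from spheres $\Sigma^{n,1}\one$ with $n\ge0$. We shall lift $y$ to a high tensor power of $\tc$ and then to a high tensor power of $\overline{BP}$. One lemma is needed for each step.

The first uses the splitting of Mahowald \cite{Mahowald} and Kane \cite{Kane}; see also \cite[Part III, \S\S16--17]{AdamsBlue} and the account in \cite{LPT}. Let $\ell^{\langle h\rangle}$ be the $h$-th Adams cover of $\ell$, whose homotopy is the ideal $(p,v_1)^h$. There are equivalences of $\ell$-modules
$$
\ell\wedge(A/\S^0)\simeq M\vee HV,\qquad \ell\wedge A'\simeq M'\vee HV',
$$
$$
M=\bigvee_{r\ge1}\Sigma^{\rho r}\ell^{\langle h_r\rangle},\qquad M'=\bigvee_{r\ge1}\Sigma^{\rho r}\ell^{\langle h'_r\rangle},
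$$
where $HV$ and $HV'$ are wedges of suspensions of $H$. For odd $p$ we have $\rho=q$, $h_r=\ord r!$ and $h'_r=h_{r-1}$. For $p=2$ we have $\rho=4$, $h_r=\ord(2r)!$ and $h'_r=h_{r-1}+1$. In both cases $h'_r$ is non-decreasing and $h_r-h'_r=\ord r$.

\begin{lemma}\label{lemma:torsion}
Let $E$ be built from spheres $\Sigma^{n,h}\one$ with $n\ge-qa$ and $h\le h_0$. Let $1\le i\le a$ and $b=\lfloor\log_2(2a/i)\rfloor$. If $s-b>2i+h_0+1$, then $\tau^b$ annihilates $\pi_{0,s}(\nu\ell\otimes\tc^{\otimes i}\otimes E)$.
\end{lemma}

\begin{proof}
We have $\tc=\Sigma^{-2}\cof(\nu(A/\S^0)\to\nu A')$. Let $\theta_0:M\to M'$ be the component of the map induced by $\theta$.

The ideals $(p,v_1)^h$ are concentrated in even degrees and have projective dimension at most $1$. So module maps between even suspensions of Adams covers correspond bijectively to homomorphisms of homotopy modules, and these are multiplications by elements of $\pi_*\ell$. Thus $\theta_0$ is a matrix over $\pi_*\ell$, triangular for degree reasons. It is invertible after inverting $v_1$, since $c$ is $K$-acyclic. Hence its diagonal entries are units. As $h'_r$ is non-decreasing, the same matrix defines an automorphism of $M'$. After composing with its inverse, $\theta_0$ becomes the wedge of the canonical maps $\ell^{\langle h_r\rangle}\to\ell^{\langle h'_r\rangle}$.

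The Adams resolution of $\ell$ gives compatible maps $\nu\ell^{\langle h\rangle}\to\Sigma^{0,-h}\nu\ell$. Their cofibres are built from shifts of $\nu H$ of negative filtration. We obtain a zigzag of $\nu\ell$-modules
\begin{multline*}
\nu\ell\otimes\Sigma^2\tc\ \leftarrow\ \cof(\nu M\to\nu M'\oplus\nu HV')\ \to\ \cof(\nu\theta_0)\\
\to\ \bigoplus_{r\ge1}\Sigma^{\rho r,-h'_r}\nu\ell/\tau^{\ord r}.
\end{multline*}
The cofibre of each arrow is built from shifts of $\nu H$ of filtration $\le0$. Each term is built from shifts of $\nu\ell$ of filtration $\le0$.

Apply $\Sigma^{-2}$, take the $i$-th tensor power over $\nu\ell$ and tensor with $E$. The cofibres are now built from shifts of $\nu H$ of filtration $\le2i+h_0$. The homotopy of $\nu H$ lies in filtration $\le0$, so the arrows are isomorphisms on $\pi_{0,s'}$ for $s'>2i+h_0+1$.

The last term is now a direct sum indexed by sequences $(r_1,\dots,r_i)$. Since $\rho r-2\ge qr/2$, a summand contributes to stem $0$ only if $\sum r_\alpha\le2a$. Then some $r_\alpha$ is at most $2a/i$, and $\tau^{\ord r_\alpha}$ is null on the summand.
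\end{proof}

\begin{lemma}\label{lemma:BP}
Let $E$ be built from spheres $\Sigma^{n,h}\one$ with $h-n/w\le b$, and put $E'=\Sigma^{-1}Q\otimes E$. If $s>b+1$, then the map $\pi_{0,s}(\nu BP\otimes E')\to\pi_{0,s}(\nu\ell\otimes\nu BP\otimes E')$ is injective.
\end{lemma}

\begin{proof}
The Adams spectral sequences of $BP$ and $\ell\wedge BP$ collapse. This gives
$$
\pi_{*,*}(\nu BP/\tp)=\F_p[\tau,\tv_1,\tv_2,\dots],\qquad \pi_{*,*}(\nu\ell\otimes\nu BP/\tp)=\F_p[\tau,\tv_1,t_1,t_2,\dots],
$$
with $\tv_k$ of filtration $1$ and $t_k$ of filtration $0$. Recall that $\eta_R(v_k)\equiv\sum v_it_{k-i}^{p^i}$ modulo $(p,v_1,\dots)^2$, with $v_0=p$ \cite[Section 4.3]{Ravenel}. Hence the map from the first ring to the second fixes $\tv_1$ and sends $\tv_{k+1}$ to $\tv_1P_k$. Here $P_k\in\F_p[\tau\tv_1,t_1,\dots,t_k]$ is monic of degree $p$ in $t_k$, for degree reasons.

After inverting $\tv_1$, the second ring is therefore free over the first. A basis consists of the monomials in the $t_k$ with all exponents below $p$. These monomials define a map from a sum of shifts of $\nu BP[\tv_1^{-1}]$ to $\nu\ell\otimes\nu BP[\tv_1^{-1}]$. It is an equivalence modulo $\tp$, and so also after tensoring with $Q$. Thus our map becomes split injective after inverting $\tv_1$.

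It remains to consider the fibre of $\nu BP\otimes\Sigma^{-1}Q\to\nu BP[\tv_1^{-1}]\otimes\Sigma^{-1}Q$. It is built from the objects
$$
\Sigma^{-2-qk,\,2-i-k}\,\nu BP/(\tp,\tv_1),\qquad i,k\ge1.
$$
The homotopy of $\nu BP/(\tp,\tv_1)$ is $\F_p[\tau,\tv_2,\dots]$, which lies in bidegrees $(n,h)$ with $h\le n/w$. All the displayed shifts satisfy $h-n/w\le1$. So the fibre, tensored with $E$, has $\pi_{0,s}=0$ for $s>b+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
Let $Y^*$ be the dual of $Y$. Then $y$ comes from a class $\tilde y\in\pi_{0,s}(\nu Y^*)$.

{\it Step 1: lifting to $\tc$.} In stem $n$ the Adams $E_2$-terms of $A$ and $A'$ vanish in filtration below $n/q-4$. Hence there is an absolute constant $C$ such that $\pi_{n,s'}\tilde\jmath\to\pi_nj$ is bijective for $n\ge qs-1$ and $s'\le s-C+1$. By induction over the cells of $Y$, the map $[\nu Y,\tilde\jmath]_{s-C}\to[Y,j]=[Y,J]$ is bijective. So $\tau^C\tilde y$ lifts to $\tc\otimes\nu Y^*$.

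{\it Step 2: lifting to $\tc^{\otimes u}$.} The map $\bar\ell^{\otimes8}\to\one\to\tilde\jmath$ is null, because $\tilde\jmath$ is a retract of an object with an $8$-step filtration by $\nu\ell$-modules. For odd $p$ two steps suffice. For $p=2$ note that $\nu C\eta=\one/\tilde\eta$ with $\tilde\eta^4\in\pi_{4,4}\one=0$, and that $A\wedge C\eta$ and $A'\wedge C\eta$ are $ku$-modules. Hence $\bar\ell^{\otimes8}\to\one$ factors through $\tc$.

Suppose that we have a lift to $\tc^{\otimes i}\otimes\nu Y^*$ whose filtration is high enough. Apply Lemma \ref{lemma:torsion} with $E=\bar\ell^{\otimes h}\otimes\nu Y^*$ for $h=0,\dots,7$. Each time, multiplying by a power of $\tau$ kills the image in $\nu\ell\otimes\tc^{\otimes i}\otimes E$ and lets us lift to one more factor $\bar\ell$. We obtain a lift to $\tc^{\otimes(i+1)}\otimes\nu Y^*$, at the cost of lowering the filtration by at most $8\log_2(2a/i)$. The total loss in reaching $\tc^{\otimes u}$ is at most
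$$
C+8\sum_{i=1}^{u}\log_2(2a/i)\le C+8u\log_2(6a/u).
$$
Choose $0<\delta<1/2$, depending only on $\varepsilon$, so small that for $u=\lceil\delta a\rceil$ and large $a$ this loss plus $2u+10$ is less than $\varepsilon a$. Then the hypothesis of Lemma \ref{lemma:torsion} holds at every stage. We end with a lift in $\pi_{0,s'}(\tc^{\otimes u}\otimes\nu Y^*)$, where
$$
s'>a/(p+1)+2u .
$$

{\it Step 3: large primes.} We have shown that $y$ factors through $c^{\wedge u}$. If $p>2/\delta$, this spectrum has no homotopy below dimension $(pq-2)u>qa$. So $y=0$.

{\it Step 4: the finitely many remaining primes.} The units of $\nu\ell$ and of $\one[1/\tp]\simeq\nu H\Z_{(p)}[1/\tp]$ factor through $\tilde\jmath$. So $\tc\to\one$ factors through both $\bar\ell$ and $\Sigma^{-1}Q$. Thus we have a lift of filtration $s'$ to
$$
\Sigma^{-1}Q\otimes\bar\ell^{\otimes(u-1)}\otimes\nu Y^*.
$$
We replace the factors $\bar\ell$ by $\overline{BP}$ one at a time. Write the current object as $\bar\ell\otimes E'$. The image of our class in $E'$ vanishes in $\nu\ell\otimes E'$. Lemma \ref{lemma:BP} applies with $b=u+qa/w=u+a/(p+1)$, and shows that this image also vanishes in $\nu BP\otimes E'$. So it lifts to $\overline{BP}\otimes E'$, with the same filtration.

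After inverting $\tau$, we see that $y$ has Adams--Novikov filtration at least $u-1\ge\delta a-1$. Now we use the nilpotence theorem \cite{DHS} in the form due to Hopkins and Smith (\cite[Theorem 3.30]{Mathew}, \cite[Appendix B]{BHS}). It provides a function $F(n)=o(n)$ such that, for every connective spectrum $W$, all elements of $\pi_nW$ of Adams--Novikov filtration at least $F(n)$ vanish. Apply this to $W=\Sigma^{qa}Y^*$ and $n=qa$. We get $y=0$ for large $a$.
\end{proof}

We also need to know that the image of $J$ lies in the region covered by the theorem. A crude bound suffices.

\begin{lemma}\label{lemma:Jfiltration}
There is an absolute constant $C$ such that every element of $\mathcal J_n$ has Adams filtration at least $n/(2q)-C$.
\end{lemma}

\begin{proof}
This is clear for $\mu_n$. Put $k=\lfloor n/2\rfloor+2$, and let $B$ be the $(k-1)$-connected cover of $\Sigma^{-1}ko$. For $n\ge k$ the $J$-homomorphism on $\pi_n$ is induced by a map $\Sigma^\infty\Omega^\infty B\to\S^0$. The counit $\Sigma^\infty\Omega^\infty B\to B$ is $2k$-connected, so it is an isomorphism on $\pi_n$ that preserves Adams filtration.

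Every element of $\pi_nB$ arises from an element of degree below $k+\max(8,q)$ by repeated multiplication with a periodicity element of $\pi_*ko$. This element has degree $8$ and filtration $4$ if $p=2$, and degree $q$ and filtration $1$ otherwise. So every element of $\pi_nB$ has filtration at least $(n-k)/q-4$.
\end{proof}

\section{The exact value of the codegree}\label{section:exact}

\subsection{The computation in $K$-theory}

Let $T$ be $T_m$ or $T^\HH_m$. The computation below is of a classical kind (compare \cite{Walker}, \cite{CK1}). We include it to fix the $2$-primary conditions.

\begin{lemma}\label{lemma:KO}
The group $KO^0(T)$ contains a $\psi$-invariant class of degree $d$ if and only if the conditions of Theorem \ref{thm:codegree} hold $p$-locally.
\end{lemma}

\begin{proof}
Let $U$ be the Thom class in complex $K$-theory and $x=L-1$. Then $K^0(T_m)$ has the basis $Ux^i$, $i\le m$. The Chern character shows that $f=U\sum c_ix^i$, and the rational $\psi$-invariant classes are the multiples of $f$.

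Similarly $f=U\sum c'_ix^i$ on $T_m^\HH$, where now $x$ is the reduced Hopf bundle, with Chern character $2\cosh t-2$. The group $KO^0(T_m^\HH)$ is torsion-free. Its complexification is spanned by $Ux^i$ for even $i$ and $2Ux^i$ for odd $i$. This proves the quaternionic case.

In the complex case, for odd $p$, the group $KO^0$ is the conjugation-invariant part of $K^0$, and the claim follows. Let $p=2$. The $2i$-cell is attached to the previous cell by $(N+i-1)\eta$. Call $T_i$ \emph{paired} if $i\equiv N\bmod2$. A paired skeleton is built from even suspensions of $C\eta$, together with the bottom cell if $N$ is even.

For each of these pieces $KO^1$ vanishes, and $KO^0$ is the conjugation-invariant part of $K^0$. The same holds for $\S^{2m}$ if $m\equiv0,3\bmod4$. By induction, $KO^0(T_m)$ is the conjugation-invariant part of $K^0(T_m)$ whenever $T_m$ is paired or $m\equiv0,3\bmod 4$. This proves the claim in those cases.

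In the two remaining cases $T_{m+1}$ is paired. If $N$ is odd and $m\equiv2\bmod4$, then $KO^0(T_m)=KO^0(T_{m+1})$, which gives the condition on $dc_{m+1}$.

If $N$ is even and $m\equiv1\bmod4$, then $KO^0(T_m)$ is the quotient of $KO^0(T_{m+1})$ by $2Ux^{m+1}$. Assuming that $dc_1,\dots,dc_m$ are integral, the candidates are the classes $df-\beta Ux^{m+1}$ with $dc_{m+1}-\beta\in\Z_{(2)}$. The operation $\psi-1$ sends such a class to $-(3^{m+1}-1)\beta Ux^{m+1}$. Since $\ord(3^{m+1}-1)=3$, the class is invariant exactly if $4\beta\in\Z_{(2)}$.
\end{proof}

Call a skeleton $T'\subset T$ \emph{good} if $KO^0(T')$ is torsion-free and $KO^*(T)\to KO^*(T')$ is onto.

\begin{lemma}\label{lemma:good}
All skeleta are good if $p$ is odd or $T=T_m^\HH$. For $p=2$ the paired skeleta of $T_m$ are good. If $T'$ is good, then $J^0(T/T';\Z/p^\infty)\to J^0(T;\Z/p^\infty)$ is injective.
\end{lemma}

\begin{proof}
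The first statement is clear. Let $T'$ be paired. We saw that $KO^0(T')$ is torsion-free. If $N$ is odd, then $KO^*(T')$ is concentrated in even degrees, so realification maps $K^*(T')$ onto it. Since $K^*(T)\to K^*(T')$ is onto, $T'$ is good. If $N$ is even, apply this argument to $T'/\S^0$, and use the $KO$-Thom class of the spin bundle $NL$ for the bottom cell.

For good $T'$ we have $KO^{-1}(T';\Z/p^\infty)=0$. Hence $J^{-1}(T';\Z/p^\infty)$ is a quotient of $KO^{-2}(T';\Z/p^\infty)$. Every class of the latter group extends to $T$, by the coefficient sequence of $\Z_{(p)}\to\Q\to\Z/p^\infty$. So $J^{-1}(T;\Z/p^\infty)\to J^{-1}(T';\Z/p^\infty)$ is onto, and the claim follows.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:codegree}]
The conditions are necessary by Lemma \ref{lemma:KO}. Sufficiency can be checked at each prime separately. So let $d=p^e$ satisfy the conditions $p$-locally, and let $a$ be as in Proposition \ref{prop:filtration}. By Lemma \ref{lemma:KO} there is a class of degree $p^e$ in $J^0(T)$. Rationally it equals $p^ef$. Hence $p^e\bar f$ maps to zero in $J^0(T;\Z/p^\infty)$.

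First suppose that $a\ge a_1$, where $a_1$ is a sufficiently large absolute constant. By Proposition \ref{prop:filtration}, $p^e\bar f$ comes from a class $\tilde y\in[\nu T,Q]_s$ with $s=\lceil0.37a\rceil$. Let $T'$ be the largest good skeleton of dimension less than $qs$. By \eqref{eq:vanish} the class $\tilde y$ vanishes on $\nu T'$, so it comes from $\nu(T/T')$. Inverting $\tau$, we obtain a class
$$
y\in\pi^0(T/T';\Z/p^\infty)\cong\pi^1(T/T')
$$
that maps to $p^e\bar f$. As a map $\Sigma^{-1}(T/T')\to\S^0$ it has Adams filtration at least $s$. Its composition with $\S^0\to J$ is null by Lemma \ref{lemma:good}.

The cells of $\Sigma^{-1}(T/T')$ have dimensions between $q(s-2)$ and $q(a+1)$. For large $a$ we have $s-2\ge(\frac13+0.03)(a+1)$. So Theorem \ref{thm:detect} applies with $\varepsilon=0.03$, for every prime, and gives $y=0$. Therefore $p^e\bar f=0$.

Now suppose that $a<a_1$. If $m_0$ is large, this forces $p>a_1+2$. Then $\dim T\le q(a+1)<pq-3$. Since $c$ is $(pq-3)$-connected, $\pi^0(T)\to j^0(T)=J^0(T)$ is onto, and again there is a map of degree $p^e$.
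\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imJ}]
Again we work at one prime and may assume that $d=p^e$. Put $a=\lfloor(m-1)/(p-1)\rfloor$. If $a<a_1$, then $p$ is large and the $p$-component of $\pi^{\bf s}_{2m-1}$ lies in the image of $J$. So let $a\ge a_1$, enlarging $a_1$ if necessary.

Identify $\pi^{\bf s}_{2m-1}$ with $\pi^0(\S^{2m};\Z/p^\infty)$, and let $\kappa$ denote the collapse onto the top cell. The kernel of $\kappa^*$ on $T_m$ is the image of $\pi^{-1}(T_{m-1};\Z/p^\infty)$, which is the group of maps $T_{m-1}\to\S^0$ of degree $0$. Comparing the cofibre sequence of the top cell with the coefficient sequence, we find that $\mathcal O(N,m,d)$ is, up to sign, the set of $\alpha$ with $\kappa^*\alpha=d\bar f$.

There is a map of degree $d$ on $T_{m-1}$, so Proposition \ref{prop:filtration} applies and bounds the filtration of $d\bar f$ on $T_m$. Choose $s$, $T'$ and $y\in\pi^1(T_m/T')$ as in the previous proof. That proof shows that $y$ vanishes on $T_{m-1}/T'$. Hence $y=\kappa^*\alpha$ for some $\alpha\in\pi^{\bf s}_{2m-1}$.

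Choose $\alpha'\in\mathcal J_{2m-1}$ with the same image as $\alpha$ in $\pi_{2m-1}J$. By Lemma \ref{lemma:Jfiltration} it has Adams filtration at least $a/2-C\ge s$. So $y-\kappa^*\alpha'$ has Adams filtration at least $s$ and vanishes in $J$-theory. By Theorem \ref{thm:detect} it is zero. Thus $\kappa^*\alpha'=d\bar f$ on $T_m$, as required.
\end{proof}

\section{Geometric corollaries}

\subsection{Links of Morin singularities}

Let $S(n,k)$ denote the Stirling numbers of the second kind. For $N=-r-2$, the substitution $x=e^t-1$ in the residue formula for $c_i$ gives
$$
c_i=\frac{(r+1-i)!}{(r+1)!}\,S(r+2,r+2-i)\qquad(0\le i\le r+1).
$$
By Section \ref{section:SS}, the two main theorems now answer questions $b)$ and $c)$ of the introduction.

\begin{cor}
Let $m_0\le m\le r$. Consider $d$ copies of the link of an isolated $\Sigma^{1_r}$-point, up to cobordism of prim $\Sigma^{1_{r-1}}$-maps.
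\begin{enumerate}[a)]
\item They are cobordant to a prim $\Sigma^{1_{r-m-1}}$-map (the empty map if $m=r$) if and only if $d$ satisfies the conditions of Theorem \ref{thm:codegree} $a)$, with $N=-r-2$ and the numbers $c_i$ above.
\item If they are cobordant to a prim $\Sigma^{1_{r-m}}$-map, then this map can be chosen so that its $\Sigma^{1_{r-m}}$-stratum represents an element of $\mathcal J_{2m-1}$.
\end{enumerate}
\end{cor}

For even $m$ the stratum in $b)$ is therefore framed cobordant to a standard sphere with some framing. For $m\equiv3\bmod4$ it can always be removed, because $\mathcal J_{2m-1}=0$.

\subsection{Stiefel manifolds}

Let $W_{n,k}$ and $X_{n,k}$ be the manifolds of orthonormal $k$-frames in $\C^n$ and $\HH^n$. For $n\ge2k$ their homotopy groups in the dimensions below are the stable homotopy groups of stunted quasi-projective spaces. These spaces are $S$-dual to $T_{k-1}$ and $T^\HH_{k-1}$ with $N=-n$ (see \cite{JamesBook}).

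\begin{cor}
Let $k>m_0$ and $n\ge2k$. The James numbers, that is, the orders of the cokernels of
$$
\pi_{2n-1}(W_{n,k})\to\pi_{2n-1}(\S^{2n-1})\qquad\text{and}\qquad\pi_{4n-1}(X_{n,k})\to\pi_{4n-1}(\S^{4n-1}),
$$
are the least positive integers $d$ that satisfy the conditions of Theorem \ref{thm:codegree} $a)$ and $b)$ respectively, with $N=-n$ and $m=k-1$.
\end{cor}

Example: for $N=1$ we have $c_i=\pm1/(i+1)$ and $T_{k-1}=\Sigma^{-2}\C P^k$. So for $k>m_0$ the least positive degree of a stable map $\C P^k\to\S^2$ on the bottom cell is $\operatorname{lcm}(1,\dots,k)$, except that it is twice this number when $k+1$ is a power of $2$.

\medskip
{\bf Remark:} For fixed $m$ the spectra $T_m$ and $T_m^\HH$ depend periodically on $N$. Hence only finitely many stable James numbers are not determined by Theorem \ref{thm:codegree}. We do not know whether its formula holds for all $m$, and we make no claim about the unstable James numbers with $n<2k$.

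\end{document}
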